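# Logarithmic components of the vacant set by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Windisch proved that, in high dimension and for small $u>0$, the vacant set of a random walk run for $uN^d$ steps on $(\mathbb Z/N\mathbb Z)^d$ contains, with high probability, a segment of logarithmic length outside the giant component. We prove this by one double count of paths. The only probabilistic input to the construction of the segment is the central limit theorem for one coordinate of the walk. The argument gives polynomially many isolated segments in every dimension $d\ge3$.

## 1. Introduction

Let $d\ge3$, and let $(X_t)$ be simple random walk on $E=(\mathbb Z/N\mathbb Z)^d$, started from the uniform distribution. Its *vacant set* at time $t$ is the complement of $X_{[0,t]}=\{X_0,\dots,X_{\lfloor t\rfloor}\}$. Given an integer $l\ge0$, write
$$S_x=\{x,\,x+e_1,\,\dots,\,x+le_1\},$$
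and let $\partial S_x$ be the set of points outside $S_x$ with a neighbour in $S_x$. Call $S_x$ a *hole* of a path if the path avoids $S_x$ and visits every point of $\partial S_x$. A hole is thus a whole connected component of the vacant set.

### Known results

Benjamini and Sznitman [1, (0.3), (0.7) and Corollary 2.6] defined a dimension $d_0\ge5$, a constant $c_0=c_0(d)$ and events $\mathcal G_{\beta,t}$ with the following properties, for $d\ge d_0$ and $\beta\in(0,1)$.

* On $\mathcal G_{\beta,t}$, exactly one component $O$ of the vacant set contains segments of length $\lfloor c_0\log N\rfloor$. It is called the *giant component*, and every point of $E$ is within $\ell^\infty$-distance $N^\beta$ of it.
* For all sufficiently small $u>0$,
$$\lim_{N\to\infty}P[\mathcal G_{\beta,uN^d}]=1.\tag{1}$$

Windisch showed that other components also contain segments of logarithmic length.

**Theorem 1** (Windisch [8, Theorem 1.1]). *Let $d\ge d_0$, $\beta\in(0,1)$ and $l=\lfloor c_1\log N\rfloor$, where $c_1=(300\,d\log(2d))^{-1}$. For all sufficiently small $u>0$,*
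$$\lim_{N\to\infty}P\Big[\mathcal G_{\beta,uN^d}\cap\bigcup_{x\in E}\big\{S_x\subseteq E\setminus(X_{[0,uN^d]}\cup O)\big\}\Big]=1.$$

The proof in [8] first creates many holes before time $N^{19/10}$. This uses Green function and exit time estimates, a bound on self-intersections, and a quantitative form of the theorem of [1] on the ubiquity of vacant segments. It then shows that some hole survives until time $uN^d$, using an excursion decomposition and the covariance estimates of [1].

I know of no other published proof. Later work gives powerful related tools. Teixeira and Windisch [7] couple the walk locally with random interlacements, and Goswami, Rodriguez and Shulzhenko [4] prove sharp lower bounds on the probability of long finite vacant clusters in that model. Both rest on substantial potential theory.

### What is new

We prove the following statement from scratch and deduce Theorem 1 from it in a few lines.

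**Theorem 2.** *Let $d\ge3$, $u>0$, $c>0$ and $l=\lfloor c\log N\rfloor$. Put*
$$\theta=c\,(2d-2+24d^2u)\log(2d).$$
*If $0<\nu<1-\theta$, then with probability tending to $1$ the walk run for $\lfloor uN^d\rfloor$ steps has more than $N^\nu$ holes.*

The proof uses no Green functions, hitting or mixing estimates, excursions, second moments or couplings. The properties of $\mathcal G_{\beta,t}$ are used only to pass to Theorem 1, whose statement itself includes (1).

The idea is as follows. A typical path has at least $N/4$ places where a hole can be made by inserting $O(l)$ steps. If the path had few holes, then so does the modified path, and this nearly identifies the place of the modification. The gain of order $N$ outweighs the cost $e^{O(l)}$ of the insertion, so paths with few holes are rare.

Counting by local modification is classical. See Kesten's pattern theorem [5], and also [2]. Eberz-Wagner [3] inserted loops into random walk paths to create holes in diffusion-limited aggregation. The particular loop used below is the one in [8].

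## 2. The double count

Fix integers $n,l\ge0$ and $N\ge l+6$. Let $B_x$ be the set of points within graph distance $2$ of $S_x$, and put
$$b=|B_x|,\qquad K=\Big\lfloor\frac{2(n+1)b}{N^d}\Big\rfloor,\qquad m=(d-1)(2l+8).$$
A ball of radius $2$ has $2d^2+2d+1\le3d^2$ points, so $b\le3d^2(l+1)$.

**Proposition 3.** *Partition $E$ into $M$ connected sets of equal size, called cells. For every $h\ge0$,*
$$P\big[(X_0,\dots,X_n)\text{ visits every cell and has at most }h\text{ holes}\big]\le\frac{8\,(h+b^2)\,(2d)^{m+4K}}{M}.$$

*Proof.* A path is specified by its starting point and its sequence of steps in $\{\pm e_1,\dots,\pm e_d\}$. The $N^d(2d)^n$ paths with $n$ steps are equally likely. Let $\mathcal A$ be the set of those that visit every cell and have at most $h$ holes.

**Step 1: there are many places to make a hole.** Fix $w=(w_0,\dots,w_n)\in\mathcal A$. Call $x\in E$

* *light* if $w_t\in B_x$ for at most $K$ times $t$, and $w_0,w_n\notin S_x$;
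* *usable* if $w$ visits $\partial S_x$, and either $x$ is light or $w$ avoids $S_x$.

We claim that at least $M/4$ points are usable.

The time spent by $w$ in $B_x$, averaged over $x\in E$, is $(n+1)b/N^d$. So it is at most $K$ for at least half of all $x$. At most $2(l+1)\le N^d/4$ of the segments $S_x$ contain $w_0$ or $w_n$. Hence at least $N^d/4$ points are light, and at least $M/4$ cells contain a light point.

Let $F$ be such a cell and let $x\in F$ be light. If $w$ visits $S_x$, it enters through $\partial S_x$, so $x$ is usable. Otherwise $w$ avoids $S_x$ but visits $S_y$ for some $y\in F$, because it visits $F$. Since $F$ is connected, it contains neighbours $x',y'$ such that $w$ avoids $S_{x'}$ and visits $S_{y'}$. As $S_{y'}\subseteq S_{x'}\cup\partial S_{x'}$, the point $x'$ is usable. In both cases $F$ contains a usable point, which proves the claim.

**Step 2: making a hole.** Let $x$ be usable for $w$. We modify $w$ in two stages.

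*(a) Push the path off $S_x$.* The endpoints of $w$ are outside $S_x$, so all its visits to $S_x$ occur in pieces of the form
$$p,\ s_1,\dots,s_k,\ q\qquad(k\ge1,\quad s_j\in S_x,\quad p,q\in\partial S_x).$$
Distinct pieces have no step in common. For each piece choose $v\in\{\pm e_2,\pm e_3\}$ with $p+v\notin S_x$ and $q+v\notin S_x$. This is possible because $S_x$ lies in a line parallel to $e_1$, so each condition excludes at most one of the four vectors. Insert a step $v$ before the piece and a step $-v$ after it. The piece becomes
$$p,\ p+v,\ s_1+v,\dots,s_k+v,\ q+v,\ q,$$
which lies in $B_x\setminus S_x$. The resulting path $\tilde w$ avoids $S_x$ and still visits $\partial S_x$.

If $\tilde w\ne w$, then $x$ is light and there are at most $K$ pieces. In that case
$$\begin{gathered}\text{at most $2K$ steps were inserted, each starting in $B_x$,}\\ \text{and at most $3K$ steps of $\tilde w$ start in $B_x$.}\end{gathered}\tag{2}$$

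*(b) Surround $S_x$.* For $i=2,\dots,d$, the perimeter of the rectangle with corners $x-e_1\pm e_i$ and $x+(l+1)e_1\pm e_i$ is a loop of $2l+8$ steps through $x-e_1$. Concatenating these loops gives a loop of $m$ steps that lies in $B_x\setminus S_x$ and covers $\partial S_x$. At the first visit of $\tilde w$ to $\partial S_x$, insert one full turn of this loop, starting and ending at the current position. Call the result $w^x$.

The path $w^x$ has at most $n+m+2K$ steps, and $S_x$ is a hole of it. Outside $B_x$, the paths $w$ and $w^x$ visit the same points. So if $S_y$ is a hole of $w^x$ but not of $w$, then $B_y$ meets $B_x$, which happens for at most $b^2$ points $y$. Therefore
$$w^x\text{ has at most }h+b^2\text{ holes.}\tag{3}$$

**Step 3: undoing the modification.** Given a path $w'$ obtained in this way, we count the pairs $(w,x)$ with $w^x=w'$.

* Since $S_x$ is a hole of $w'$, (3) leaves at most $h+b^2$ choices for $x$.
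* Given $x$, we recover $\tilde w$ by deleting the $m$ steps that follow the first visit of $w'$ to $\partial S_x$.
* Given $x$ and $\tilde w$, there are at most $2^{3K}$ choices for $w$. Indeed, if more than $3K$ steps of $\tilde w$ start in $B_x$, then $w=\tilde w$ by (2). Otherwise $w$ is obtained by deleting a subset of these steps from the step sequence of $\tilde w$.

There are at least $|\mathcal A|M/4$ pairs $(w,x)$ by Step 1. There are at most $2N^d(2d)^{n+m+2K}$ paths with at most $n+m+2K$ steps. Hence
$$|\mathcal A|\,\frac M4\ \le\ (h+b^2)\,2^{3K}\cdot2N^d(2d)^{n+m+2K}.$$
Divide by $N^d(2d)^n$ and use $2^3\le(2d)^2$. ∎

## 3. Proofs of the theorems

*Proof of Theorem 2.* Let $n=\lfloor uN^d\rfloor$, and take as cells the $M=N$ hyperplanes $\{x\in E:x_d=j\}$.

Let $Y_n\in\mathbb Z$ be the sum of the last coordinates of the first $n$ steps. It is a sum of $n$ independent, identically distributed variables in $\{0,\pm1\}$ with mean $0$ and variance $1/d$. If the walk misses a cell, then $|Y_n|<N$. Since $d\ge3$, we have $N/\sqrt n\to0$. By the central limit theorem, the walk therefore visits every cell with probability tending to $1$.

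The bound $b\le3d^2(l+1)$ gives $m+4K\le(2d-2+24d^2u)\,l+O(1)$, so
$$(2d)^{m+4K}=O(N^\theta),\qquad b^2=O(\log^2N).\tag{4}$$
By Proposition 3 with $h=N^\nu$, the probability of having at most $N^\nu$ holes is at most $o(1)+O(N^{\nu+\theta-1})$, which tends to $0$. ∎

*Proof of Theorem 1.* Take $u\le12/d$ small enough that (1) holds. For $c=c_1$ we have
$$\theta\le\frac{2d+288d}{300d}<1.$$
By Theorem 2 and (1), with probability tending to $1$ the event $\mathcal G_{\beta,uN^d}$ occurs and the walk has a hole $S_x$. Both $S_x$ and $O$ are components of the vacant set. For large $N$, the point $x+\lfloor N/2\rfloor e_2$ is at distance $\lfloor N/2\rfloor>N^\beta$ from $S_x$, whereas it is within $N^\beta$ of $O$. The two components are therefore distinct, and so $S_x\subseteq E\setminus(X_{[0,uN^d]}\cup O)$. ∎

## 4. A better constant

This section is not needed for Theorem 1. A different choice of cells improves the constant $c_1$ by any factor less than $150d$.

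**Corollary 4.** *Theorem 2 holds for all $0<\nu<d-1-\theta$. In particular, Theorem 1 holds with $c_1$ replaced by any positive $c<1/(2\log(2d))$.*

*Proof.* Take as cells the $M=N^{d-1}$ lines parallel to $e_1$. We use the standard fact that, for fixed $k\ge2$, simple random walk covers $(\mathbb Z/N\mathbb Z)^k$ in expected time $O(N^k\log^2N)$ [6, Chapter 11].

The last $d-1$ coordinates of $X$ perform such a walk, with holding probability $1/d$. By Markov's inequality, the probability that some cell is unvisited at time $uN^d$ is $O(N^{-1}\log^2N)$. Proposition 3 and (4) now bound the probability of at most $N^\nu$ holes by $o(1)+O(N^{\nu+\theta-(d-1)})$.

If $c<1/(2\log(2d))$, then $\theta<d-1$ for small $u$, and the deduction of Theorem 1 is unchanged. ∎

In the closing remarks of [8], Windisch considers the infimum $c_*$ of those $c$ for which, for small $u$ and with probability tending to $1$, exactly one vacant component contains segments of length $\lfloor c\log N\rfloor$. His lower bound on $c_*$ is of order $1/(d\log d)$. Corollary 4 gives $c_*\ge1/(2\log(2d))$.
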